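\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Two-sheeted disks and Neil parabolas]{The Carath\'eodory Distance on Two-Sheeted Disks and Generalized Neil Parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Carath\'eodory distance on every curve $z^2=\varphi(w)$, $|w|<1$, whatever its genus and singularities. The answer is a Jacobi elliptic function of a sum of harmonic measures, one for each zero of $\varphi$. Knese's theorem on the Neil parabola is the case $\varphi(w)=w^3$. For the cusps $z^m=w^n$, $2\le m<n$, we show that the M\"obius distance has a formula in square roots if and only if $m=2$, and that it has no formula in radicals if $m\ge6$. We also find the Carath\'eodory metric at the singular point of each of these cusps.
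\end{abstract}

\maketitle

\section{Introduction}

The Carath\'eodory pseudodistance of a complex space measures how far apart two points can be sent by a holomorphic map into the unit disk $\D$. It can seldom be evaluated. Answering a question of M. Jarnicki and P. Pflug \cite{JP}, G. Knese \cite{Kn} evaluated it on the Neil parabola $N_{2,3}$, the first member of the family
\[
N_{m,n}=\{(z,w)\in\D^2: z^m=w^n\},\qquad 2\le m<n,\quad \gcd(m,n)=1 .
\]
His theorem leads to the following question.

\emph{Which other curves, and in particular which $N_{m,n}$, have such a formula?}

We give a formula for all two-sheeted branched covers of the disk (theorem \ref{main}), and we determine exactly which $N_{m,n}$ have a formula that, like Knese's, uses only square roots (theorem \ref{galois}). The next two subsections give the background. Section \ref{sec:def} contains the precise statements, and the remaining sections contain the proofs.

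\subsection{Generalized Neil parabolas}
N. Nikolov and P. Pflug \cite{NP} computed the inner Carath\'eodory distance of $N_{m,n}$ and the infinitesimal metric at its regular points (see also \cite{Za} for curves in higher dimensions). They found the distance itself for special pairs of points: certain pairs for which the coordinate $w$ is extremal, and the pairs $(\pm z,w)$ on $N_{2,n}$. They found the metric at the singular point for $N_{3,4}$. They remarked that both the distance and the metric at the singular point appear difficult to compute in general. Corollary \ref{cusp} settles the first problem for $m=2$, theorem \ref{galois} gives an obstruction for $m\geq3$, and theorem \ref{metric} settles the second problem for all $m$ and $n$.

\subsection{Two-sheeted disks}
The curves $z^2=\varphi(w)$ include the cusps $N_{2,n}$, all annuli, and Riemann surfaces of every finite or infinite genus. The distance on an annulus is classical \cite{Si}. So is Myrberg's observation that bounded functions do not separate the two sheets when the zeros of $\varphi$ violate the Blaschke condition. On bordered surfaces with hyperelliptic double, T. Gouma \cite{Go} and A. Yamada \cite{Ya} studied the extremal functions of the infinitesimal problem.

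Our proof starts from the duality method of Ahlfors \cite{Ah}, in the form given by Read \cite{Re} and Royden \cite{Ro}. The new point is that, with two sheets, duality forces an algebraic relation between the two branches of an extremal function. Elliptic functions factor this relation, and Jensen's formula then gives the distance.

\section{Definitions and statements of results}\label{sec:def}

We use the following notation.
\begin{itemize}
\item $\rho(a,b)=\tanh^{-1}|(a-b)/(1-\bar ab)|$ is the Poincar\'e distance.
\item $c_X(x,y)=\sup\{\rho(h(x),h(y)):h\in\OO(X,\D)\}$ is the Carath\'eodory pseudodistance, and $c_X^*=\tanh c_X$ is the M\"obius pseudodistance.
\item $C_X(x;v)=\sup\{|dh_x(v)|:h\in\OO(X,\D),\ h(x)=0\}$ is the Carath\'eodory pseudometric.
\item For $0<d\le L$,
\[
\Lambda_d(L)=\int_L^\infty\!\frac{ds}{\sqrt{\cosh^2s-\cosh^2d}}\bigg/\int_d^\infty\!\frac{ds}{\sqrt{\cosh^2s-\cosh^2d}}.
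\]
\end{itemize}
Put $k=1/\cosh d$, and let $K=K(k)$ be the complete elliptic integral of the first kind. The substitution $\tanh s=\dn(u,k)$ gives
\[
\tanh L=\dn(K\Lambda_d(L),k).
\]

Let $\varphi\in\OO(\D)$, $\varphi\not\equiv0$, have at least one zero, and list its zeros $w_1,w_2,\dots$ with multiplicity. Set
\[
X=X_\varphi=\{(z,w)\in\C\times\D:z^2=\varphi(w)\}.
\]
Suppose $x,y\in X$ have $w$-coordinates $a\ne b$, and let $I$ be the hyperbolic segment from $a$ to $b$. Call $x$ and $y$ \emph{joined} if $I$ lifts to a path in $X$ from $x$ to $y$. With $d=\rho(a,b)$, define
\[
\omega(w)=\Lambda_d\big(\rho(a,w)+\rho(w,b)\big).
\]
By lemma \ref{harm} below, this is the harmonic measure of $I$ in $\D\setminus I$.

\begin{theorem}[Distance formula]\label{main}
Define $\Sigma\in(0,\infty]$ by
\[
\Sigma=\begin{cases}\sum_j\omega(w_j)&\text{if $x,y$ are not joined,}\\[2pt]
\sum_j\omega(w_j)+2-2\max_j\omega(w_j)&\text{if $x,y$ are joined.}\end{cases}
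\]
Then $\Lambda_d(c_X(x,y))=\min\{1,\Sigma/2\}$. Equivalently,
\[
c_X^*(x,y)=\dn\big(K\min\{1,\Sigma/2\},\,k\big).
\]
If instead $x\neq y$ have the same $w$-coordinate $a$, then
\[
c_X(x,y)=2\tanh^{-1}\Big(\prod\nolimits_j\tanh\rho(a,w_j)\Big)^{1/2}.
\]
\end{theorem}

In particular, the coordinate $w$ is extremal exactly when $\Sigma\ge2$. The proof occupies sections \ref{sec:red} and \ref{sec:proof}.

We parametrize $N_{m,n}$ by $p(\zeta)=(\zeta^n,\zeta^m)$ and write
\[
c^*_{m,n}(\lambda,\delta)=c^*_{N_{m,n}}(p(\lambda),p(\delta)).
\]

\begin{corollary}[The cusps $z^2=w^n$]\label{cusp}
Let $n\geq3$ be odd and $\lambda^2\ne\delta^2$. Put $k=1/\cosh\rho(\lambda^2,\delta^2)$, and define $u\in(0,K)$ by $\dn(u,k)=\tanh\rho(\lambda,\delta)$. Then
\[
c^*_{2,n}(\lambda,\delta)=\dn(\min\{nu,K\},k).
\]
\end{corollary}

The two cases in Knese's formula are thus $3u\ge K$ and $3u<K$. The next result is proved in section \ref{sec:metric}.

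\begin{theorem}[The metric at the cusp]\label{metric}
For every $N=N_{m,n}$ and $v=(v_1,v_2)\in\C^2$,
\[
C_N((0,0);v)=\max_{\frac{\pi}{m+1}\le\theta\le\frac\pi m}
\frac{|v_2|\sin m\theta-|v_1|\sin(m+1)\theta}{\sin\theta}.
\]
In particular, this metric does not depend on $n$.
\end{theorem}

Say that a function $\Phi$ of real variables $x=(x_1,\dots,x_j)$ is \emph{given by radicals} if $P(x,\Phi(x))\equiv0$ for some nonzero polynomial $P(x,Y)$ whose Galois group over $\C(x)$ is solvable. Say that it is \emph{given by square roots} if this group can be taken to be a $2$-group. Since polynomials can be multiplied, these notions allow formulas with finitely many cases, however the cases are described. We regard $c^*_{m,n}$ as a function of the real and imaginary parts of $\lambda$ and $\delta$.

\begin{theorem}[Which cusps have a formula]\label{galois}
The function $c^*_{m,n}$ is given by square roots if and only if $m=2$. If $m\ge6$, it is not given by radicals.
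\end{theorem}

This is proved in sections \ref{sec:galois} and \ref{sec:three}. We do not decide whether radicals of higher order suffice for $m=3,4,5$.

\subsection{Holomorphic functions on the curves}
A function on one of our curves is holomorphic if it extends holomorphically near each point. By Weierstrass division, the elements of $\OO(X_\varphi)$ are the functions
\[
h=f(w)+zg(w),\qquad f,g\in\OO(\D).
\]
If $|h|\le1$, then $|f|\le1$ and $|\varphi g^2|\le1$.

Composition with $p$ identifies $\OO(N_{m,n})$ with the functions $\sum_{s\in S}a_s\zeta^s$ in $\OO(\D)$, where $S=\{im+jn:i,j\ge0\}$; see \cite{NP}. The least element of $S$ congruent to $jn$ modulo $m$ is $jn$, for $0\le j<m$.

On all these curves the supremum defining $c_X$ is attained, by Montel's theorem. Composing with self-maps of $\D$, we see that $(h(x),h(y))$ ranges over all pairs at Poincar\'e distance at most $c_X(x,y)$. Among such pairs the Euclidean distance is greatest for a pair $\pm\sigma$. Hence
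\begin{equation}\label{linear}
\max_{h\in\OO(X,\D)}|h(x)-h(y)|=2\tanh\big(c_X(x,y)/2\big).
\end{equation}

\section{Reduction of theorem \ref{main} to bordered surfaces}\label{sec:red}

Suppose first that $x\ne y$ both lie over $a$. Then $|h(x)-h(y)|^2=4|\varphi g^2|(a)$. The function $\varphi g^2$ is bounded by $1$ and vanishes at the $w_j$, so $|\varphi g^2|(a)\le\prod\tanh\rho(a,w_j)$. If the product is nonzero, equality holds for $f=0$ and $g^2=B/\varphi$, where $B$ is the Blaschke product with zeros $w_j$. By \eqref{linear}, this proves the last assertion of the theorem.

From now on $a\ne b$. After an automorphism of $\D$ we have $a=r$, $b=-r$ and $I=[-r,r]$, with $0<r<1$.

\begin{lemma}\label{harm}
The function $\omega$ is the harmonic measure of $I$ in $\D\setminus I$.
\end{lemma}

\begin{proof}
The boundary values are correct. Use the metric of curvature $-1$, let $r_1,r_2$ be the distances to $a,b$, and put $\ell=r_1+r_2$. The formula $\Delta r_i=\coth r_i$ and the law of cosines give
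\[
\Delta\ell=\frac{\sinh\ell}{\sinh r_1\sinh r_2},\qquad
|\nabla\ell|^2=\frac{2(\cosh\ell-\cosh2d)}{\sinh r_1\sinh r_2}.
\]
So a function of $\ell$ whose derivative is proportional to $(\cosh\ell-\cosh2d)^{-1/2}$ is harmonic off $I$. The function $\Lambda_d(\ell/2)$ is of this kind.
\end{proof}

\begin{prop}\label{reduce}
It suffices to prove theorem \ref{main} when $\varphi$ is a finite Blaschke product with simple zeros, none of them on $I$.
\end{prop}

\begin{proof}
Let $B,B'$ be finite Blaschke products. If $|f+zg|\le1$ on $X_B$, then $|g|\le1$, and so $|f+zg|\le1+\|B-B'\|_\infty^{1/2}$ on $X_{B'}$. By \eqref{linear}, the distance varies continuously when we perturb the zeros of $B$ and move $x,y$ accordingly. So does $\Sigma$: if no zero is on $I$, being joined is a stable property, and otherwise the two expressions for $\Sigma$ agree. This gives the theorem for all finite Blaschke products. It follows for every $\varphi$ with finitely many zeros, since a zero-free factor can be absorbed into $z^2$.

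In general, apply this to $X\cap\{|w|<\varrho\}$ and let $\varrho\uparrow1$. The distances converge to $c_X(x,y)$ by Montel's theorem. The harmonic measures of $I$ in $\varrho\D\setminus I$ increase to $\omega$, so the corresponding values of $\Sigma$ converge too. Finally, $\Lambda_d(L)$ is jointly continuous.
\end{proof}

\section{Proof of theorem \ref{main}}\label{sec:proof}

Let $\varphi=B$ be as in proposition \ref{reduce}, and write $c=c_X(x,y)\ge d$. Now $X$ is the interior of a connected compact bordered surface. Its double $\hat X$ is the compact Riemann surface of $z^2=B(w)$, with reflection $(z,w)\mapsto(1/\bar z,1/\bar w)$.

We shall use the classical conformal map onto the Gr\"otzsch ring $\D\setminus I$; see \cite{Ak} for the elliptic function identities. Let $K_1,K_1'$ be the quarter periods for the modulus $r^2$, and set
\[
R=e^{\pi K_1'/(4K_1)},\qquad T\big(e^{i\pi u/(2K_1)}\big)=r\sn(u+K_1,r^2).
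\]
The function $T$ is meromorphic on $\C\setminus\{0\}$, odd, and real on the real axis, and $T(1/\xi)=T(\xi)=1/T(R^2\xi)$. It maps $1<|\xi|<R$ conformally onto $\D\setminus I$, the interval $[1,R]$ onto $[r,1]$, and the upper unit semicircle onto $I$. Thus $T$ identifies $\overline\D$ with the quotient of
\[
\mathcal A=\{1/R\le|\xi|\le R\}
\]
by $\xi\mapsto1/\xi$. Write $\tilde F(\xi)=F(1/\xi)$ and $v(\xi)=\log(R/|\xi|)/\log R$. By lemma \ref{harm},
\begin{equation}\label{v}
v=\omega\circ T\ \text{ where }|\xi|\ge1,\qquad v=2-\omega\circ T\ \text{ where }|\xi|\le1.
\end{equation}

Given $1<s<R$, put $\sigma=T(s)$ and $\chi(\xi)=T(\xi/s)$, so that $\tilde\chi(\xi)=T(s\xi)$. Both functions are holomorphic on $\mathcal A$, and $\chi(\pm1)=\pm\sigma$. On the outer circle $|\xi|=R$:
\begin{itemize}
\item $0<|\chi|<1$ and $\tilde\chi=1/\bar\chi$;
\item $\chi$ and $\tilde\chi$ have winding number $1$;
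\item the mean of $\log|\chi|$ is $-\log s$.
\end{itemize}
By the addition theorem for $\sn$, the values $\chi(\xi),\tilde\chi(\xi)$ are the roots of
\begin{equation}\label{quad}
(1+\beta w^2)Y^2-2\gamma wY+(w^2+\beta),\qquad w=T(\xi),
\end{equation}
where
\[
\beta=\frac{\sigma^2-r^2}{1-r^2\sigma^2}\in(0,1),\qquad
\gamma=\frac{\sigma(1-r^4)}{r(1-r^2\sigma^2)}.
\]
The discriminant of \eqref{quad} is $4\beta Q(w)/r^2$, where
\[
Q(w)=(w^2-r^2)(1-r^2w^2).
\]
So the only zeros of $\chi-\tilde\chi$ in $\mathcal A$ are simple zeros at $\pm1$.

The first lemma describes a special class of functions. The second shows that extremal functions belong to this class when $c>d$, and the third constructs members of it.

\begin{lemma}\label{jensen}
Let $f,g$ be holomorphic on $\overline\D$, with $g$ zero-free, and let $h=f+zg$. Suppose that $\Phi=f\circ T-\chi$ satisfies
\begin{equation}\label{factor}
\Phi\tilde\Phi=(Bg^2)\circ T,
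\end{equation}
so that the zeros of $\Phi$ are simple and consist of one point $p_j$ over each $w_j$. Then $|h|=1$ on $\partial X$ if and only if $|\Phi/\tilde\Phi|=|\chi|^2$ on the outer circle. In that case:
\begin{enumerate}
\item[(a)] $\sum_jv(p_j)=2v(s)$;
\item[(b)] there are unique points $x',y'$ over $r,-r$ with $h(x')=\sigma$ and $h(y')=-\sigma$, and they are joined if and only if the number $M$ of $p_j$ with $|p_j|<1$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $w=T(\xi)$ we have $h-\chi=\Phi+zg$, $h-\tilde\chi=\tilde\Phi+zg$ and $(zg)^2=\Phi\tilde\Phi$. Hence $(h-\chi)^2\tilde\Phi=(h-\tilde\chi)^2\Phi$. On the outer circle this gives
\[
|\Phi/\tilde\Phi|=|\chi|^2\left|\frac{h-\chi}{1-\bar\chi h}\right|^2,
\]
which proves the equivalence.

Suppose $|h|=1$ on $\partial X$. Then $|f\circ T|\le1<|\tilde\chi|$ on the outer circle, so $\tilde\Phi$ has winding number $1$ there. Thus $\Phi$ has winding number $-1$ on the inner circle. By Jensen's formula, the mean of $\log|\Phi|$ on the outer circle minus its mean on the inner circle is
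\begin{equation}\label{means}
\Big(\sum v(p_j)-2\Big)\log R.
\end{equation}
This difference is also the mean of $\log|\chi|^2$ on the outer circle, namely $-2\log s$. This proves (a).

The points $x',y'$ are determined by $zg=-\Phi(1)$ and $zg=-\Phi(-1)$, respectively. Lift the path $T(e^{i\theta})$, $0\le\theta\le\pi$, starting at $x'$, and put $\psi(\theta)=-\Phi(e^{i\theta})/(zg)$ along the lift. Then $\psi(0)=1$ and $\psi^2=\Phi(e^{i\theta})/\Phi(e^{-i\theta})$. Since $\Phi$ has winding number $M-1$ on the unit circle, $\psi(\pi)=(-1)^{M-1}$. The lift ends at $y'$ exactly when $\psi(\pi)=1$.
\end{proof}

\begin{lemma}\label{necessary}
If $c>d$, then $\Sigma=2\Lambda_d(c)<2$.
\end{lemma}

\begin{proof}
Let $\sigma=\tanh(c/2)\in(r,1)$, and define $s\in(1,R)$ by $T(s)=\sigma$. Choose $h=f+zg\in\OO(X,\D)$ with $h(x)=\sigma$ and $h(y)=-\sigma$.

Let $A(X)$ be the algebra of continuous functions on $\overline X$ that are holomorphic in $X$. By \eqref{linear} and the Hahn--Banach theorem, the functional $F\mapsto F(x)-F(y)$ on $A(X)$ is represented by a measure on $\partial X$ of norm at most $2\sigma$. The F. and M. Riesz theorem for bordered surfaces \cite{Re,Ro} says that a measure on $\partial X$ annihilating $A(X)$ is the boundary value of a holomorphic differential of Hardy class $H^1$. Apply it after subtracting a differential of the third kind. Our measure is then $\eta/2\pi i$, where $\eta$ is of class $H^1$ near $\partial X$ and is holomorphic in $X$ except for simple poles at $x,y$ with residues $1,-1$. Therefore
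\[
2\sigma=\frac1{2\pi i}\int_{\partial X}h\eta\le\frac1{2\pi}\int_{\partial X}|\eta|\le2\sigma .
\]
Since $\eta\ne0$ almost everywhere on $\partial X$, we get $|h|=1$ and $h\eta/i\ge0$ almost everywhere. Hence $\overline{h^j\eta}=-h^{2-j}\eta$ along $\partial X$ for $j=0,1,2$.

By the reflection principle for $H^1$, these three differentials extend meromorphically to $\hat X$. So does $h$, and thus $f,g$ are holomorphic on $\overline\D$. The only poles of $h^j\eta$ are simple poles at $x,y$ and their reflections. These lie over $r,-r,1/r,-1/r$, and the residues are
\[
\sigma^j,\quad-(-\sigma)^j,\quad-\sigma^{2-j},\quad(-\sigma)^{2-j}.
\]

Let $h_1,h_2$ and $\eta_1dw,\eta_2dw$ be the local branches of $h$ and $\eta$, and put $\tau_j=\eta_1h_1^j+\eta_2h_2^j$. The trace $\tau_jdw$ is a differential on the sphere whose only poles are the four simple poles just listed. It is determined by its residues, and we find
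\[
(\tau_0,\tau_1,\tau_2)=\frac{2r(1-r^2\sigma^2)}{Q(w)}\,\big(1+\beta w^2,\ \gamma w,\ w^2+\beta\big).
\]
Because there are only two sheets, we have the identities
\[
\tau_0h_1h_2-\tau_1(h_1+h_2)+\tau_2=0,\qquad
\tau_0\tau_2-\tau_1^2=\eta_1\eta_2(h_1-h_2)^2 .
\]
Since $h_1+h_2=2f$ and $h_1h_2=f^2-Bg^2$, the first identity and \eqref{quad} give \eqref{factor}. The second says that $QB\eta_1\eta_2\cdot g^2$ is a nonzero constant. On $\overline\D$, the product $\eta_1\eta_2$ has at most simple poles, located at $\pm r$ and the $w_j$. So $QB\eta_1\eta_2$ is holomorphic there, and $g$ is zero-free.

Lemma \ref{jensen} now applies. As $\rho(r,\sigma)+\rho(\sigma,-r)=c$, it gives
\[
\sum v(p_j)=2\omega(\sigma)=2\Lambda_d(c)<2.
\]
Every term is positive, and $v(p_j)>1$ when $|p_j|<1$, so $M\le1$. If $x,y$ are not joined, then $M=0$, and the sum is $\Sigma$ by \eqref{v}. If they are joined, then $M=1$, and the sum is $2-\omega(w_i)+\sum_{j\ne i}\omega(w_j)$ for some $i$. As this is less than $2$, the weight $\omega(w_i)$ is the largest one. So the sum is again $\Sigma$.
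\end{proof}

\begin{lemma}\label{sufficient}
If $\Sigma<2$, then $c>d$.
\end{lemma}

\begin{proof}
Choose $p_j\in\mathcal A$ over $w_j$ with $|p_j|>1$, with one exception: if $x,y$ are joined, take $|p_i|<1$ for one index maximizing $\omega(w_i)$. Then $\sum v(p_j)=\Sigma$. Let $s=R^{1-\Sigma/2}$.

There is a function
\[
\Phi_0=\xi^{-1}\prod(\xi-p_j)\,e^{F},
\]
with $F$ holomorphic on $\mathcal A$, such that $|\Phi_0|=1$ on the inner circle and $|\Phi_0|=|\chi|^2$ on the outer circle. Indeed, these conditions pose a Dirichlet problem for $\re F$ with real analytic data. By \eqref{means} and the choice of $s$, the data have equal means on the two circles, so the conjugate function is single-valued.

By Rouch\'e's theorem, $\tilde\Phi_0-\Phi_0$ has winding number $1$ on the outer circle and $-1$ on the inner circle. So it has exactly two zeros, which must be $\pm1$. Consequently the fraction in
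\[
\Phi=\Phi_0\,\frac{\chi-\tilde\chi}{\tilde\Phi_0-\Phi_0}
\]
is holomorphic, zero-free, and invariant under $\xi\mapsto1/\xi$. We have $\Phi+\chi=\tilde\Phi+\tilde\chi$, so this function is $f\circ T$ for some $f$ holomorphic on $\overline\D$. Likewise $\Phi\tilde\Phi=(Bg^2)\circ T$ with $g$ zero-free.

By lemma \ref{jensen}, $h=f+zg$ is unimodular on $\partial X$. Choose the sign of $g$ so that $x'=x$. Exactly one point over $-r$ is joined to $x$, so part (b) and our choice of the $p_j$ give $y'=y$. Hence $c\ge\rho(\sigma,-\sigma)>d$.
\end{proof}

If $\Sigma<2$, the last two lemmas give $\Lambda_d(c)=\Sigma/2$. If $\Sigma\ge2$, lemma \ref{necessary} gives $c=d$. This proves theorem \ref{main}.

\begin{proof}[Proof of corollary \ref{cusp}]
Apply the theorem to $\varphi=w^n$ and also to $\varphi=w$, for which $X$ is a disk. Whether the points with parameters $\lambda,\delta$ are joined does not depend on the odd exponent. If they are not joined, the disk gives $u=K\omega(0)/2$, so $K\Sigma/2=nu$. If they are joined, the disk gives $u=K(1-\omega(0)/2)\ge K/2$. Then $nu\geq K$ and $\Sigma=2+(n-2)\omega(0)\ge2$, so the formula holds again.
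\end{proof}

\section{The Carath\'eodory metric at the cusp}\label{sec:metric}

From now on $l=n-m$, and $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$ are the Chebyshev polynomials of the second kind. Let $\mathcal B$ be the set of coefficient pairs $(a_m,a_n)$ of functions $h\in\OO(N_{m,n},\D)$ with $h(0)=0$. Then
\[
C_N((0,0);v)=\max_{(a,b)\in\mathcal B}|v_2a+v_1b|.
\]
The set $\mathcal B$ is convex and contains $0$. Rotating $h$ and $\zeta$ shows that it is invariant under separate rotations of the two coordinates.

We first bound $\mathcal B$ by Schur's theorem, as was done for $N_{3,4}$ in \cite{NP}. Let $J$ be the $m\times m$ nilpotent shift matrix. Schur's theorem says that $a+b\zeta$ agrees modulo $\zeta^m$ with an element of $\OO(\D,\overline\D)$ if and only if $\|a+bJ\|\le1$. Averaging $h/\zeta^m$ over the $l$-th roots of unity shows that $\sum_ja_{m+jl}\zeta^j$ is bounded by $1$. For $2\le j<m$ we have $m+jl=jn-(j-1)m\notin S$. Therefore $\|a+bJ\|\le1$ on $\mathcal B$.

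Next we show that this bound is attained, although it ignores all the other gaps of $S$. Let $x=\cos\theta$ with $\pi/(m+1)\le\theta<\pi/m$, and put
\[
a=U_{m-1}(x)\geq0,\qquad b=-U_m(x)\ge0,\qquad P(\zeta)=\sum_{j<m}U_j(x)\zeta^j .
\]
The Chebyshev recurrence gives $(1-2x\zeta+\zeta^2)P=1+b\zeta^m+a\zeta^{m+1}$. With $P^*(\zeta)=\zeta^{m-1}P(1/\zeta)$, it follows that
\[
\frac{P^*}{P}=\frac{a+b\zeta+\zeta^{m+1}}{1+b\zeta^m+a\zeta^{m+1}}\equiv a+b\zeta\pmod{\zeta^m}.
\]
Reversing the order of the rows of $a+bJ$ therefore gives a symmetric matrix with nonnegative entries which fixes the positive vector $(U_j(x))_{j<m}$. By the Perron--Frobenius theorem, $\|a+bJ\|=1$.

Choose $g\in\OO(\D,\overline\D)$ with $g\equiv a+b\zeta$ modulo $\zeta^m$. Then $gP\equiv P^*$ modulo $\zeta^m$, and $\|gP\|_{H^2}\le\|P\|_{H^2}=\|P^*\|_{H^2}$. Hence $g=P^*/P$. On $N_{m,n}$ we obtain
\[
\zeta^mg(\zeta^l)=\frac{aw+bz+w^lz}{1+bw^l+aw^{l-1}z}.
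\]
The right side is holomorphic near $(0,0)\in\C^2$, so $(a,b)\in\mathcal B$. The endpoint $\theta=\pi/m$ corresponds to the function $z$.

The arc $(U_{m-1},-U_m)$ runs from $(1,0)$ to $(0,1)$, so it meets every ray in the positive quadrant. It lies in $\mathcal B$ and satisfies $\|a+bJ\|=1$. It is therefore the boundary of $\mathcal B\cap\mathbb R^2$ in that quadrant, and theorem \ref{metric} follows.

\section{Proof of theorem \ref{galois} for $m\ne3$}\label{sec:galois}

For odd $n$, $\dn(nu)$ is a rational function of $\dn u$ and $k^2$. So corollary \ref{cusp} shows that $c^*_{2,n}$ is given by square roots. For the negative results we use a standard specialization principle.

\begin{lemma}\label{special}
Let $P(\eps,x,Y)$ be a polynomial not divisible by $\eps$. The Galois group of $P(0,x,Y)$ over $\C(x)$ is a subquotient of that of $P$ over $\C(\eps,x)$. Consequently, if $\Phi(\eps,x)$ is given by radicals, or by square roots, then so is its pointwise limit as $\eps\downarrow0$, provided that the limit exists and is finite.
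\end{lemma}

\begin{proof}
Extend the $\eps$-adic valuation to the splitting field of $P$. By Gauss's lemma, $P(0,x,Y)$ splits in the residue field. The Galois group of the residue field is a quotient of the decomposition group. For the last assertion, remove all factors $\eps$ from an equation for $\Phi$ and pass to the limit.
\end{proof}

Let $m\ge3$, and suppose that $c^*_{m,n}$ is given by radicals (respectively, square roots). By continuity and two applications of the lemma, so is $c^*_{m,n}(\lambda,\bar\lambda)$. Introduce birational coordinates $(\eps,t)$ on the real $\lambda$-plane by
\begin{equation}\label{coords}
\lambda=\nu\eps(1+i\kappa t\eps^l),\qquad\nu=e^{2\pi i/m},\quad\kappa=\tfrac1m\sin(2\pi n/m)\ne0.
\end{equation}
The elements of $S$ below $n$ are multiples of $m$. So for $h=\sum_{s\in S}a_s\zeta^s$,
\begin{equation}\label{expand}
h(\lambda)-h(\bar\lambda)=2im\kappa\eps^n\big(ta_m+a_n+O(\eps)\big),
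\end{equation}
uniformly for bounded $t$ and $|h|\le1$. Hence
\[
\frac{c^*_{m,n}(\lambda,\bar\lambda)}{2m|\kappa|\eps^n}\longrightarrow\Gamma(t):=C_N((0,0);(1,t));
\]
a more general limit of this kind appears in \cite{NP}. Thus $\Gamma$ is given by radicals (respectively, square roots).

The tangent lines to the arc of section \ref{sec:metric} support $\mathcal B\cap\mathbb R^2$. So, for $x$ in an interval,
\[
\Gamma(t)=tU_{m-1}(x)-U_m(x),\qquad t=\phi(x):=U_m'(x)/U_{m-1}'(x).
\]
The field $\C(t,\Gamma)$ contains $d\Gamma/dt=U_{m-1}(x)$, and hence $U_m(x)$. It then contains $x$, because $U_m^2+U_{m-1}^2-2xU_mU_{m-1}=1$. The Galois group of this branch of $\Gamma$ is therefore the monodromy group of $\phi$. The next lemma now proves theorem \ref{galois} for $m\ge4$.

\begin{lemma}
The monodromy group of $\phi$ is the symmetric group $S_{m-1}$.
\end{lemma}

\begin{proof}
The polynomials $U_{m-1}'$ and $U_m'$ are consecutive Gegenbauer polynomials, up to a constant. So their zeros are real, simple and interlacing, and their Wronskian has no real zero. Thus $\phi$ has degree $m-1$, its poles are simple, and its critical points are not real. At a critical point $x$, the numbers $t=\phi(x)$, $U_m'(x)$ and $U_{m-1}(x)$ are therefore nonzero.

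At such a point, $U_m'=tU_{m-1}'$ and $U_m''=tU_{m-1}''$. The equation
\begin{equation}\label{ode}
(1-x^2)U_j''=3xU_j'-j(j+2)U_j
\end{equation}
then gives $mU_m=(m+1)yU_{m-1}$, where $y=\frac{m-1}{m+2}t$. Substituting in
\begin{align*}
(1-x^2)U_m'&=(m+1)U_{m-1}-mxU_m,\\
(1-x^2)U_{m-1}'&=(m+1)xU_{m-1}-mU_m,
\end{align*}
we get $x=(1+ty)/(t+y)$. So each critical value comes from just one critical point.

If also $U_m'''=tU_{m-1}'''$, the derivative of \eqref{ode} gives $(2m+1)U_m'=0$, which is false. So every critical point is simple. The monodromy group is thus transitive and generated by transpositions, and so it is $S_{m-1}$.
\end{proof}

\section{Proof of theorem \ref{galois} for $m=3$}\label{sec:three}

For $m=3$ the function $\Gamma$ is given by square roots, so we must work with the distance itself. We find the extremal functions for a two-parameter family of pairs $(\lambda,\bar\lambda)$, and then study the equation which selects them.

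Keep the coordinates \eqref{coords}. Write $z=\zeta^n$, $w=\zeta^3$ and
\[
Z=\frac{1-z}{1+z},\qquad W=\frac{1-w}{1+w}.
\]
A subscript on $Z$ or $W$ indicates the value of $\zeta$. Both functions change sign under $\zeta\mapsto1/\zeta$. For $q=e^{i\theta}$ put $u=q+1/q$ and
\[
a=\frac{\sin3\theta}{\sin l\theta},\qquad b=-\frac{\sin n\theta}{\sin l\theta},\qquad
h_q=\frac{aw+bz+zw}{P},\quad P=1+bw+az.
\]
Then $a,b$ are rational in $u$, and both the numerator and the denominator of $h_q$ vanish at $q^{\pm1}$. Moreover,
\begin{equation}\label{H}
\frac{1+h_q(\zeta)}{1-h_q(\zeta)}=\frac{H(\zeta,q)}{H(0,q)},\qquad
H(\zeta,q)=\frac{ZW-Z_qW_q}{ZW_q-Z_qW}.
\end{equation}
Indeed, the left side is a combination of $1,ZW$ divided by a combination of $Z,W$, and both combinations vanish at $q$.

At $\theta_0=2\pi/3$ we have $q=\nu$, $u=-1$, $(a,b)=(0,-1)$ and $\partial_\theta a=2\partial_\theta b\ne0$. For $\theta$ near $\theta_0$, the zeros of $P$ in $|\zeta|\le2$ are $q^{\pm1}$ and a real zero near $1$. The real zero exceeds $1$ when $P(1)=1+a+b>0$, which happens on one side of $\theta_0$. On that side $h_q$ has no pole in $\overline\D$ and is unimodular on the circle, so $h_q\in\OO(N_{3,n},\D)$. We call these $\theta$ \emph{admissible}.

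\begin{lemma}\label{regime}
Fix a small $\eps>0$. For every admissible $\theta$ close enough to $\theta_0$ there is a real $t$, with $|t+\frac12|\le\sqrt\eps$, such that $h_q$ is extremal for $c^*_{3,n}(\lambda,\bar\lambda)$.
\end{lemma}

\begin{proof}
\emph{Choice of $t$.} The vector $E=(1,W^2,WZ,W/Z)$ is real on the unit circle. Consider
\[
\det\big(\re E(\lambda),\ \im E(\lambda),\ E(q),\ \partial_\theta E(q)\big).
\]
At $\theta_0$ we have $W_q=0$ and $Z_q^2=-3$. So $E(q)=(1,0,0,0)$, and $\partial_\theta E(q)$ is a nonzero multiple of $(0,0,-3,1)$. The determinant is then a nonzero constant times $|W_\lambda|^4$ times
\[
\im\frac{Z_\lambda+3/Z_\lambda}{W_\lambda}=3\kappa\eps^n\big(8t+4+O(\eps)\big),
\]
where we used \eqref{expand}. This has opposite signs at $t=-\frac12\pm\sqrt\eps$. Hence, for each $\theta$ near $\theta_0$, the determinant vanishes at some $t$ between these values. For this $t$ there is a functional
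\[
\mathcal LF=\alpha F(\lambda)+\bar\alpha F(\bar\lambda)+\alpha_1F(q)+\alpha_2\partial_\theta F(q)
\]
with $\mathcal LE=0$, where $(\alpha,\alpha_1,\alpha_2)$ is a unit vector in $\C\times\mathbb R^2$.

\emph{A dual function.} Let $\mathcal L$ act in the variable $\xi$, and set
\begin{align*}
k(\zeta,\xi)&=\frac{W_\xi(Z_\xi+3/Z_\xi)+W_\xi(3Z_\xi+1/Z_\xi)Z^2-8ZW}{W^2-W_\xi^2},\\
G(\zeta)&=\frac{(1-W^2)^2}{1-Z^2}\,\mathcal Lk .
\end{align*}
Regard $\mathcal Lk$ as a quadratic polynomial in $Z$. Since $\mathcal LE=0$, its coefficients are $O(W^{-4})$ as $W\to\infty$. Therefore
\begin{equation}\label{G}
G=z^{-1}G_{-1}(w)+G_0(w)+zG_1(w),
\end{equation}
where the $G_j$ are rational, regular at $w=-1$, and $O(w^2)$ at $w=0$.

When $W=W_\xi$, the numerator of $k$ is a multiple of
\[
(1-Z^2)(1+z/\xi^n+\xi^n/z),
\]
whose last factor vanishes at $\zeta=\nu^{\pm1}\xi$. Also $k(1/\zeta,\xi)=k(\zeta,\xi)$. So for generic $\xi$, the only poles of $k/(1-Z^2)$ in $\C\setminus\{0\}$ are simple poles at $\xi^{\pm1}$. It follows that
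\[
V=(\zeta+1/\zeta-u)^2G
\]
is a Laurent polynomial of bounded degree divided by $\prod_\pm(\zeta-\lambda^{\pm1})(\zeta-\bar\lambda^{\pm1})$. The coefficients depend continuously on the parameters, including at $\theta_0$, because the values at generic $\zeta$ do. The function $V$ is real on the circle.

\emph{Positivity.} We claim that $V$ has no zero on the circle when $\theta$ is close to $\theta_0$. By compactness it suffices to prove this at $\theta=\theta_0$, for every $t$ and $\mathcal L$ as above. There $\alpha\ne0$, and the terms of $\mathcal Lk$ coming from $q$ are multiples of $Z/W$ and $Z^2/W^2$. Also $W_\lambda^2$ is not real, by \eqref{expand}. Using the decay at $W=\infty$, we find that up to a nonzero real factor
\[
\mathcal Lk=\frac{AW^2+BZ^2-CZ^2W^2-8ZW}{W^2(W^2-W_\lambda^2)(W^2-\overline{W_\lambda}^{\,2})}
\]
with $A,B,C$ real. The residue at $W=W_\lambda$ justifies the normalization of the $ZW$ term, and gives
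\[
AW_\lambda=Z_\lambda+3/Z_\lambda,\qquad B-CW_\lambda^2=W_\lambda(3Z_\lambda+1/Z_\lambda).
\]
Thus $A$ is close to $4$. Put $y=Z_\lambda^2=1-4\nu^n\eps^n+O(\eps^{n+1})$, so that $\re y>1$, $\im y\ne0$ and $|y|<3$. Eliminating $W_\lambda$ gives
\[
AB-(C/A)(y+6+9/y)=3y+10+3/y.
\]
Taking imaginary and real parts, we get
\[
\frac CA=\frac{3(|y|^2-1)}{9-|y|^2}>0,\qquad
AB=10+\frac{6C}A+2\Big(3+\frac CA\Big)\re y>16 .
\]
On the circle $Z$ and $W$ are imaginary or infinite. These inequalities therefore show that
\[
D=-\frac{AW^2+BZ^2-CZ^2W^2-8ZW}{(1-Z^2)(1-W^2)}
\]
is positive there, except for a zero of order exactly two at $\zeta=1$. Up to the same real factor,
\[
V=\frac{4D}{|1-\zeta|^2}\left|\frac{1-W^2}{W^2-W_\lambda^2}\right|^2
\]
on the circle. This proves the claim.

\emph{Extremality.} Let $\theta$ be admissible and close to $\theta_0$, and choose the sign of $\mathcal L$ so that $V>0$. The differential $\eta=P^2G\,d\zeta/(\zeta zw)$ is regular on the circle, where
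\[
h_q\eta/i=|P|^2G\,|d\zeta|\ge0.
\]
By \eqref{G}, for $F\in\OO(N_{3,n})$ the form $F\eta$ is $\zeta^{3-2n}\,d\zeta/\zeta$ times a power series in $z,w$. Since $2n-3\notin S$, it has no residue at $0$. So for bounded $F$, the integral of $F\eta$ over the circle is a linear form in $(F(\lambda),F(\bar\lambda))$. This form is nonzero, and its modulus over $|F|\le1$ is greatest at $F=h_q$. Hence $(h_q(\lambda),h_q(\bar\lambda))$ is not an interior point of the set of attainable pairs. This means that $h_q$ is extremal.
\end{proof}

Now treat $\lambda$ and $\mu=\bar\lambda$ as independent complex variables, and put $\F=\C(\lambda,\mu)=\C(\eps,t)$. The function
\[
\Psi=H(\lambda,q)/H(\mu,q)
\]
is invariant under $q\mapsto1/q$, so it belongs to $\F(u)$.

\begin{lemma}\label{allroots}
If $c^*_{3,n}(\lambda,\bar\lambda)$ is given by square roots, then the Galois group of the equation $\partial_u\Psi=0$ over $\F$ is a $2$-group.
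\end{lemma}

\begin{proof}
\emph{There are at most $2n-4$ roots.} The function $H(\lambda,\cdot)$ is a quotient of polynomials of degree at most $n+3$ with common zeros $\lambda^{\pm1}$. It has a pole at $q=1$, and a pole or a zero at $q=-1$ according as $n$ is odd or even. These two factors cancel in $\Psi$. So $\Psi$ has degree at most $2n$ in $q$, and at most $n$ in $u$. Its local degree at $u=\infty$ is at least $3$, since it is a power series in $q^3,q^n$. The Riemann--Hurwitz formula gives the bound.

\emph{The limit $\eps=0$.} By \eqref{expand} and \eqref{H}, the function
\[
\Psi_1=(\Psi-1)/(12i\kappa\eps^n)
\]
is regular at $\eps=0$ wherever $a,b$ are finite, and equals $ta+b$ there. For generic $t$, the function $ta+b$ has $n-4$ simple poles and a triple pole at $u=\infty$. So it has $2n-6$ finite critical points.

The derivatives $a',b'$ with respect to $u$ have no common zero. Indeed, $b'(\pm2)\ne0$ because $n\ne l$. At any other common zero, differentiating $1+bq^{\pm3}+aq^{\pm n}=0$ would give $aq^{\pm n}=3/l$ and $bq^{\pm3}=-n/l$. This forces $q^2=1$, a contradiction. So the critical points are the solutions of $t=-b'/a'$, and they are simple for generic $t$.

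The critical values are also distinct for generic $t$. To see this, note that $u=\infty$ is the only common pole of $b$ and $b/a$, and that the orders there, $3$ and $l$, are coprime. Thus $\C(a,b)=\C(u)$. The $t$-derivative of a critical value is $a$. So two branches with the same critical value have the same $a$ and $b$, and must coincide.

\emph{The extremal root.} Since $a'(-1)=2b'(-1)\ne0$, the set $\partial_u\Psi_1=0$ is a graph $t=t(\eps,u)$ near $(\eps,t,u)=(0,-\frac12,-1)$. Let $\mathcal S$ be the irreducible algebraic surface containing this graph. It contains the curve $\eps=0$, $t=-b'/a'$. By the implicit function theorem, $\mathcal S$ has at least $2n-6$ sheets over the $(\eps,t)$-plane on which $\Psi$ takes distinct values. If $u_*$ is a root of $\partial_u\Psi$ over $\F$ corresponding to $\mathcal S$, we conclude that
\begin{equation}\label{degrees}
2n-6\le[\F(\Psi(u_*)):\F]\le[\F(u_*):\F]\le2n-4 .
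\end{equation}

For $\mu=\bar\lambda$ and admissible $\theta$, \eqref{H} gives $\Psi=e^{2i\vartheta}$, where
\[
\vartheta=\arg\frac{1+h_q(\lambda)}{1-h_q(\lambda)}\in\Big(-\frac\pi2,\frac\pi2\Big),\qquad
|\sin\vartheta|=\tanh\rho(h_q(\lambda),h_q(\bar\lambda)).
\]
At the triples $(\eps,t,u)$ of lemma \ref{regime} we therefore have
\[
\partial_u\Psi=0,\qquad 4c^*_{3,n}(\lambda,\bar\lambda)^2=2-\Psi-1/\Psi.
\]
These triples lie on the graph, and for each small $\eps>0$ they cover an interval of values of $u$. So they are Zariski dense in $\mathcal S$. The hypothesis now implies that $\Psi(u_*)$ is obtained from $\F$ by square roots. By \eqref{degrees}, $u_*$ has degree at most $2$ over $\F(\Psi(u_*))$, and at most two roots of $\partial_u\Psi$ are not conjugate to $u_*$. So all the roots are obtained by square roots.
\end{proof}

It remains to show that this Galois group is not a $2$-group. Take new coordinates
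\[
\lambda=e^{i\pi/n}+\eps_1,\qquad\mu=e^{3i\pi/n}+\eps_1t_1.
\]
At the two base points $1/Z$ has simple zeros. The values of $W^2$ there are finite, nonzero and distinct, because $n$ divides neither $6$ nor $9$. We have
\[
H(\lambda,q)=\frac{W_\lambda}{W_q}\left(1+\frac{Z_q}{Z_\lambda}\Big(\frac{W_\lambda}{W_q}-\frac{W_q}{W_\lambda}\Big)+O(Z_\lambda^{-2})\right),
\]
and similarly for $\mu$. So the leading term in $\eps_1$ of the equation $\partial_u\Psi=0$ is $\psi(u)=t_2$, where $t_2$ is a nonconstant M\"obius function of $t_1$ and
\[
\psi=\frac{\partial_u(Z_q/W_q)}{\partial_u(Z_qW_q)}
=\cot^2\frac{3\theta}2\cdot\frac{3\sin n\theta-n\sin3\theta}{3\sin n\theta+n\sin3\theta}.
\]
By lemma \ref{special}, it suffices to show that $3$ divides the order of the monodromy group of $\psi$. There are three cases.

\begin{itemize}
\item If $n\ge7$, then $\psi=-1-4q^3+O(q^4)$, so $\psi$ has local degree $3$ at $u=\infty$.

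\item If $n=5$, then
\[
\psi=-\frac{(u+2)^2(u-1)^2(3u^2-2)}{(u+1)^2(3u^4-4u^2-2)}
\]
has degree $6$, so the group acts transitively on six points.

\item If $n=4$, then
\[
\frac{\psi-1}{\psi+1}=\frac{3u^4-3u^2-2}{6u-4u^3}.
\]
This function has the six simple critical points $\pm1$, $\pm\sqrt2$, $\pm1/\sqrt2$, with the distinct values $\mp1$, $\mp\sqrt2$, $\mp11/(8\sqrt2)$. The group is therefore $S_4$.
\end{itemize}

By lemma \ref{allroots}, $c^*_{3,n}(\lambda,\bar\lambda)$ is not given by square roots, and hence neither is $c^*_{3,n}$. This completes the proof of theorem \ref{galois}.

\end{document}
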